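\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\un}{\underline}
\newcommand{\ot}{\otimes}
\newcommand{\tN}{\widetilde N}
\begin{document}

\title[The Recognition Theorem in characteristic three]{The Recognition Theorem for graded Lie algebras in characteristic three}
\author{Claude}
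\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\bigoplus\g_i$ be a finite-dimensional irreducible, transitive and $1$-transitive graded Lie algebra over an algebraically closed field of characteristic $3$. Suppose that $\g_0$ is the Lie algebra of a reductive group and that $\g_{-1}$ is restricted over $[\g_0,\g_0]$. With no assumption on the depth, we show that up to reversal of the grading $\g$ is classical, or is a graded subalgebra of a Witt or contact algebra, or has the local part of a Brown or Skryabin algebra. The last two possibilities occur only when $\g_0$ has semisimple rank two. This provides a characteristic $3$ version of the Recognition Theorem, on which the classification of simple Lie algebras of characteristic $p>3$ rests.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Throughout, $F$ is an algebraically closed field of characteristic $3$. The classification of simple Lie algebras of characteristic $p>3$, finished in \cite{PS5,PS6}, has two stages. One constructs a filtration whose graded algebra has a reductive null component, and one identifies that graded algebra by the Recognition Theorem of Kac \cite{K70} and Benkart--Gregory--Premet \cite{BGP}. For $p=3$ the second stage has been available only for special gradings. Removing these restrictions is singled out in the introduction to \cite{BGP} as one of the main challenges in small characteristic, to be met before a systematic classification can begin; see also \cite[Sect.~6]{PS06}. We take up this problem for $p=3$.

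Let $\g=\bigoplus_{i\in\mathbb Z}\g_i$ be a finite-dimensional graded Lie algebra over $F$ with $V:=\g_{-1}\ne(0)$. Our hypotheses are:
\begin{itemize}
\item[(a)] there is a connected reductive group $G\subset{\rm GL}(V)$, containing the scalars, such that $V$ is an irreducible $G$-module with restricted highest weight and $\g_0$ acts on $V$ as a subalgebra of $\Lie G$ containing all root spaces;
\item[(b)] $V$ generates $\bigoplus_{i<0}\g_i$;
\item[(c)] if $x\in\g_i$, $i\ge0$, and $[x,\g_{-1}]=(0)$, then $x=0$;
\item[(d)] if $x\in\g_i$, $i\le0$, and $[x,\g_1]=(0)$, then $x=0$.
\end{itemize}
Suppose $\g_0$ is the Lie algebra of a connected reductive group, or a direct sum of abelian and classical simple Lie algebras. If $V$ is a faithful irreducible $\g_0$-module which is restricted over $[\g_0,\g_0]$, then (a) holds by Curtis' theorem \cite[II.3.15]{J}: take for $G$ the group generated by the scalars and the image of the corresponding simply connected group.

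We write $\OO(n)=\bigoplus_d\OO(n)_d$ for the divided power algebra and $\OO(n;\un1)$ for its truncated polynomial subalgebra. The unions over all $\un m$ of the graded algebras $W(n;\un m)$, $S(n;\un m)$, $K(2r+1;\un m)$ are denoted by $W(n)$, $S(n)$, $K(2r+1)$; see \cite{St04}. Hamiltonian and contact vector fields are identified with their generating functions, so that
$$K(2r+1)_1=\OO(2r)_3\oplus\OO(2r)_1x_{2r+1}.$$
We call $\g$ {\it classical} if it is spanned by a torus in $\g_0$ and an ideal which is a central quotient of a Chevalley algebra with irreducible root system, the degree of a root vector being the coefficient of one fixed simple root.

An element $x\in\g_1$ is determined by the bilinear map $x(u,u'):=[[x,u],u']$ from $V\times V$ to $V$. Let $\cA$ be the space of all skew-symmetric maps, and $\cA_0$ the subspace of those with $\tr x(u,\cdot)=0$ for all $u$. For $(a:b)\in\mathbb P^1$ let $P(a:b)\cong V^*$ be the space of maps
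$$(u,u')\mapsto a\varphi(u)u'+b\varphi(u')u\qquad(\varphi\in V^*).$$
Finally, $\widehat\g$ is the subalgebra generated by the {\it local part} $\g_{-1}\oplus\g_0\oplus\g_1$. By (b) it contains $\g_i$ for all $i\le1$, and by (c) and (d) it is determined by the local part.

\begin{theo}\label{main}
Suppose $\g$ satisfies {\rm(a)--(d)}. Then $G$ has no factor of type ${\rm G}_2$, and one of the following holds.
\begin{itemize}
\item[(1)] $\g$ is classical.
\item[(2)] $\g$ is a graded subalgebra of $W(n)$ or $K(2r+1)$ with the same negative part. If $\dim V\ge3$, then either $\mathfrak{sl}(V)\subset\g_0$ and $\g_1$ equals $S(n)_1$ or $W(n)_1$, or else $\mathfrak{sp}(V)\subset\g_0\subset\mathfrak{csp}(V)$ and $\g_1$ equals $C$ or $C\oplus\OO(2r)_1x_{2r+1}$, where $\dim V=2r$ and $\OO(2r;\un1)_3\subset C\subset\OO(2r)_3$.
\item[(3)] $\widehat\g$ is the $29$-dimensional Brown algebra, and $V$ is the natural module for $\g_0=\mathfrak{gl}(3)$ or $\g_0=\mathfrak{csp}(4)$.
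\item[(4)] $\dim V=3$, $\mathfrak{sl}(V)\subset\g_0$, and $\g_1$ is one of $\cA_0$, $\cA_0\oplus P(0:1)$, $\cA_0\oplus P(1:1)$.
\item[(5)] With its grading reversed, $\widehat\g$ is an algebra from {\rm(2)} or {\rm(4)} whose first component is $S(n)_1$ with $n\ge3$, or $\OO(2r;\un1)_3$ with $r\ge2$, or $\cA_0$. If $G$ has semisimple rank at least $3$, then $\g=\widehat\g$.
\end{itemize}
\end{theo}

The local parts in (4) are those of the Skryabin algebras \cite{Sk92} denoted by $\mathfrak{smy}$, $\mathfrak{my}$ and $\mathfrak{by}$ in \cite{GL}. The Skryabin algebras of depth four fall under (3). The Frank algebras and the $10$-dimensional Brown algebras are subalgebras of $K(3)$ and fall under (2). In higher rank all exceptions disappear:

\begin{theo}\label{rank3}
Suppose $\g$ satisfies {\rm(a)--(d)} and $G$ has semisimple rank at least $3$. Then either $\g$ is classical, or $\g$, possibly with its grading reversed, is a graded subalgebra of $W(n)$ or $K(2r+1)$ as in Theorem~{\rm\ref{main}(2)}.
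\end{theo}

Simple graded algebras of depth one were classified by Kostrikin--Ostrik \cite{KO} and, for nonrestricted $V$, by Benkart--Kostrikin--Kuznetsov \cite{BKK}. Gregory and Kuznetsov \cite{GK}, continuing \cite{BGK}, proved that for a classical reductive null component and depth greater than one the module $V$ is automatically restricted. So Theorem~\ref{main} covers the case left open by these papers.

We stress what is not proved here. In cases (2)--(4), and in the rank two part of case (5), we do not enumerate the possible components $\g_i$ with $i\ge2$. We also say nothing about the first stage of the classification for $p=3$, the construction of a suitable filtration.

We follow Kac \cite{K68,K70} in dividing the argument according to the bracket of a highest vector of $\g_1$ with the lowest vector of $V$, and in excluding cases by means of infinite-dimensional subalgebras. The new point is that $G$ acts on the relevant subalgebras. The Weyl group then supplies many small contragredient subalgebras, and no induction on the depth is needed. The only classification result for Lie algebras that we use is the theorem of Weisfeiler--Kac and Skryabin recalled in Sect.~2.

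\section{Nodes and primitive vectors}

In Sects.~2--5 we fix $G$, $V$ and $\g_0$ as in (a) and assume that $G$ has no factor of type ${\rm G}_2$. Such factors are dealt with in Sect.~6.

Choose opposite Borel subgroups $B=TR^+$ and $TR^-$ of $G$. Let $\Phi$ be the root system, $\Pi=\{\alpha_1,\dots,\alpha_\ell\}$ its base, $\omega_i$ the fundamental weights and $s_\beta$ the reflections. Put $\ft:=\g_0\cap\Lie T$. Choose Chevalley root vectors $e_\beta$, and set $h_\beta:=[e_\beta,e_{-\beta}]$, $e_i:=e_{\alpha_i}$, $f_i:=e_{-\alpha_i}$, $h_i:=h_{\alpha_i}$, $s_i:=s_{\alpha_i}$. We have $[e_\beta,e_{\beta'}]\ne0$ whenever $\beta+\beta'\in\Phi$. The root vectors generate a subalgebra $\g'$ of $\g_0$.

For a character $\lambda$ of $T$, the integers $\lambda_i:=\langle\lambda,\alpha_i^\vee\rangle$ are its {\it labels}, and $\lambda(t)$ is the value of its differential at $t\in\ft$. We say that $\lambda$ is {\it restricted} if its labels lie in $\{0,1,2\}$. Let $v\in V$ be a lowest weight vector and $-\Lambda$ its weight. Then $\Lambda$ is restricted and has a nonzero label on every component of $\Pi$.

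Put $\EE:=\Hom(V,\g_0)$. A $\g_0$-submodule $N\subset\EE$ defines a local Lie algebra $V\oplus\g_0\oplus N$. Let $\g(N)$ be the minimal graded Lie algebra with this local part \cite{K68}. We call $N$ {\it finite} if $\dim\g(N)<\infty$. If $N$ is stable under $T$ or $G$, then that group acts on $\g(N)$. Note that a local subalgebra of a finite-dimensional graded algebra, and any quotient of it, has a finite-dimensional minimal algebra. In particular, submodules of finite modules are finite.

Now let $\fa$ be a finite-dimensional Lie algebra graded by a lattice of weights, such that the zero weight space $\ft$ is abelian and acts on the weight space $\fa_\nu$ through a linear function $\nu(\cdot)$ additive in $\nu$. The main example is $\g(N)$ for a $T$-stable finite $N$. A {\it node} of weight $\nu$ is a triple $(x,y,t)$ with $x\in\fa_\nu$, $y\in\fa_{-\nu}$ and $t=[x,y]$. A {\it system} is a family of nodes $(x_i,y_i,t_i)$ whose weights $\nu_i$ lie in an open half-space and which satisfy $[x_i,y_j]=0$ for $i\ne j$. Its matrix has entries $a_{ij}:=\nu_j(t_i)$. Two nodes are {\it joined} if $a_{ij}a_{ji}\ne0$. A positive root $\beta$ gives the node $(e_{-\beta},e_\beta,-h_\beta)$, which we also denote by $\beta$.

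We use the following theorem of Weisfeiler--Kac \cite{WK}, as corrected by Skryabin \cite{Sk93}; see also \cite{BGL}. Let $A$ be an indecomposable square matrix of size at least $2$ over $F$ with symmetric zero pattern, meaning that $a_{ij}=0$ if and only if $a_{ji}=0$. Suppose the contragredient Lie algebra of $A$ is finite-dimensional. Then, after scaling the rows and renumbering, $A$ is the reduction of a Cartan matrix of finite type other than ${\rm G}_2$, or one of
\begin{equation}\label{brown}
\begin{pmatrix}2&-1\\c&d\end{pmatrix}\ (c\ne0),\qquad
\begin{pmatrix}2&-1&0\\-1&2&-1\\0&-1&0\end{pmatrix},\qquad
\begin{pmatrix}2&-1&0\\-2&2&-1\\0&-1&0\end{pmatrix}.
\end{equation}
The last two matrices both define the $29$-dimensional Brown algebra.

\begin{lemm}\label{wk}
The following hold in any system.
\begin{itemize}
\item[(i)] If $i$ and $j$ are joined, then $a_{ij}=a_{ii}$ or $a_{ji}=a_{jj}$.
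\item[(ii)] No three nodes are pairwise joined. If $j$ is joined to $i$ and $k$, and $a_{ik}=a_{ki}=0$, then $a_{jj}\ne0$ and at most one of $a_{ii},a_{kk}$ is zero.
\item[(iii)] If the matrix is indecomposable of size at least $3$ and has symmetric zero pattern, then up to scaling the rows it is of finite type or one of the two Brown matrices in \eqref{brown}.
\end{itemize}
\end{lemm}
\begin{proof}
Consider a subsystem whose matrix $A$ is indecomposable with symmetric zero pattern. Grade $\fa$ by a linear function positive on all $\nu_i$. The relations among the $x_i$ in $\fa$ are homogeneous. Hence they lie in the radical which is factored out in the definition of the contragredient algebra of $A$. That algebra is therefore finite-dimensional. All claims can now be read off from the list above, since $-1=2$ in $F$.
\end{proof}

The next two lemmas deal with matrices whose zero pattern is not symmetric.

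\begin{lemm}\label{string}
Let $\{0,u\}$ be a system with $a_{0u}=0\ne a_{u0}$. Put $x^{(m)}:=(\ad x_u)^mx_0$ and $y^{(m)}:=(\ad y_u)^my_0$. Then the pairs $(x^{(m)},y^{(m)})$ with $m=0,1$ define a system in which each $[x^{(m)},y^{(m)}]$ is a nonzero multiple of $t_0$. If $a_{uu}\ne a_{u0}$, the same holds for $m=0,1,2$. Consequently, $a_{00}\ne0$ implies $a_{uu}=a_{u0}$.
\end{lemm}
\begin{proof}
We have $[x_u,y^{(m)}]=-\big(ma_{u0}+\binom m2a_{uu}\big)y^{(m-1)}$. Both $x_u$ and $y_u$ commute with $t_0$. So $[x_0,y^{(m)}]=0$ for $m>0$. By induction on $m$, all brackets $[x^{(m)},y^{(m')}]$ lie in $Ft_0$ and satisfy
$$[x^{(m)},y^{(m')}]=-[x^{(m-1)},[x_u,y^{(m')}]].$$
Thus they vanish for $m\ne m'$. For $m=m'=1$ and $2$ they equal $a_{u0}t_0$ and $a_{u0}(a_{uu}-a_{u0})t_0$. All $x^{(m)}$ have $t_0$-eigenvalue $a_{00}$, so the last claim follows from Lemma~\ref{wk}(ii).
\end{proof}

\begin{lemm}\label{double}
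Suppose a node $(x,y,t)$ of weight $\lambda$ forms a system with $\alpha_j$ and $\alpha_k$, where $\lambda_j,\lambda_k\in\{1,2\}$ and $\alpha_j(t)=0\ne\alpha_k(t)$. Then $\lambda_j=1$ and $\lambda_k-\langle\alpha_j,\alpha_k^\vee\rangle=3$.
\end{lemm}
\begin{proof}
Lemma~\ref{string}, with $u=\alpha_j$, gives nodes $m=0,\dots,\lambda_j$ of weights $\lambda-m\alpha_j$. Together with $\alpha_k$ they form a system. The node $m$ is joined to $\alpha_k$ unless $3$ divides $\lambda_k-m\langle\alpha_j,\alpha_k^\vee\rangle$. Suppose it is joined to $\alpha_k$ for some $m>0$. If $\lambda(t)\ne0$, then $0,m,\alpha_k$ are pairwise joined. If $\lambda(t)=0$, they form a path with two zero diagonal entries. Both contradict Lemma~\ref{wk}(ii). So the divisibility holds for $m=1$. It then fails for $m=2$, whence $\lambda_j=1$.
\end{proof}

\begin{lemm}\label{invol}
Let $N$ be finite and $G$-stable, and let $(x,y,t)$ be a node of weight $\lambda$ with $x\in\g(N)_{\pm1}$. If $w$ is an involution in the Weyl group and $\lambda-w\lambda\notin\Phi\cup\{0\}$, then $(\lambda-w\lambda)(t)\in\{0,\lambda(t)\}$.
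\end{lemm}
\begin{proof}
The node and its conjugate under $w$ form a system, because $\pm(\lambda-w\lambda)$ are not weights of $\g_0$. Both diagonal entries equal $\lambda(t)$, and both off-diagonal entries equal $(w\lambda)(t)$. Apply Lemma~\ref{wk}(i).
\end{proof}

A nonzero $T$-weight vector $x\in\EE$ is {\it primitive} if $e_ix=0$ for all $i$. As $V$ is generated from $v$ by the $e_i$, such an $x$ is determined by $[x,v]$. Its weight is therefore $\Lambda+\gamma$ with $\gamma\in\Phi\cup\{0\}$. We call $\gamma$ the {\it type} of $x$. A primitive vector of given nonzero type is unique up to a scalar.

\begin{lemm}\label{prim}
Let $x$ be primitive of type $\gamma$ and weight $\mu$.
\begin{itemize}
\item[(i)] The vector $x$ is fixed by $R^+$, and $\mu$ is dominant. If $\mu$ is restricted, then $U(\g_0)x$ is $G$-stable.
\item[(ii)] If $\mu_i>2$, then $k:=\mu_i-2\in\{1,2\}$ and $f_i^kx$ is primitive of type $\gamma-k\alpha_i$.
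\item[(iii)] Every irreducible $\g'$-submodule of $\EE$ is $G$-stable.
\end{itemize}
\end{lemm}
\begin{proof}
(i) The divided powers $e_i^{(k)}x$ are primitive or zero. They vanish for $k=1,2$, and also for $k\ge3$, since then $\gamma+k\alpha_i\notin\Phi\cup\{0\}$. Hence $x$ is fixed by $R^+$ and $\mu$ is dominant. If $\mu_i\le2$, the root subgroup of $-\alpha_i$ moves $x$ inside the span of $x,f_ix,f_i^2x$. As $G$ normalizes $\g_0$, the space $U(\g_0)x$ is stable under $T$ and the root subgroups of all $\pm\alpha_i$.

(ii) We have $k\le\langle\gamma,\alpha_i^\vee\rangle\le2$, so $[f_i^kx,v]=(\ad f_i)^k[x,v]\ne0$. Also $e_if_i^kx=k(\mu_i-k+1)f_i^{k-1}x=0$, and $e_jf_i^kx=0$ for $j\ne i$.

(iii) Let $G'$ be the simply connected cover of the derived group of $G$. The submodule is isomorphic to an irreducible $G'$-module $L(\nu)$ with $\nu$ restricted. The weights of the $G'$-module $\Hom_{\g'}(L(\nu),\EE)$ have the form $3\chi$. A homomorphism of weight $3\chi$ takes the highest vector to a primitive vector, so $\nu+3\chi-\Lambda\in\Phi\cup\{0\}$. Suppose $s_\beta\chi\ne\chi$. Then two elements of $\Phi\cup\{0\}$ differ by a nonzero multiple of $3\beta$, which is impossible because $\beta^\vee$ takes values in $[-2,2]$ on them. So $G'$ acts trivially on $\Hom_{\g'}(L(\nu),\EE)$, and the claim follows.
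\end{proof}

\section{Primitive vectors of type zero}

In this section $N$ is finite and $T$-stable, and $\dim V\ge3$. A primitive vector $x\in N$ of type zero gives a node $0=(x,v,t)$ with $t\ne0$. Together with $\Pi$ it forms a system.

\begin{prop}\label{zero}
We have $\alpha_k(t)\ne0$ if and only if $\Lambda_k\ne0$. Thus the matrix of $\{0\}\cup\Pi$ is indecomposable and has symmetric zero pattern.
\end{prop}
\begin{proof}
By Lemma~\ref{prim}(i) we may assume that $N=U(\g_0)x$ is $G$-stable. Put $a:=\Lambda(t)$. If $\Lambda_k=0$, then $e_kv=0$, and so $[e_k,t]=0$.

(1) Suppose all roots vanish on $t$. Then $t$ is a nonzero scalar and $[N,V]=Ft$. This pairing has rank $\dim V\ge3$. Dual weight vectors give three nodes with all matrix entries equal to $a\ne0$, contrary to Lemma~\ref{wk}(ii). So $c:=\alpha_k(t)\ne0$ for some $k$.

(2) Suppose $\Lambda_j\ne0=\alpha_j(t)$. By Lemma~\ref{double}, $\Lambda_j=1$ and $\Lambda_k-\langle\alpha_j,\alpha_k^\vee\rangle=3$. If $\Lambda_k=2$, Lemma~\ref{invol} with $w=s_k$ gives $a=2c$. If $\Lambda_k=1$, then $\beta=\alpha_j+2\alpha_k$ is a root with $\langle\Lambda,\beta^\vee\rangle=2$, and the same lemma with $w=s_\beta$ gives $a=4c=c$. In both cases $a=\Lambda_kc\ne0$.

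Lemma~\ref{string} gives a node $1$ of weight $\Lambda-\alpha_j$, which we scale so that $t_1=t$. Let $2$ be its conjugate under $s_k$, of weight $\Lambda-\alpha_j-3\alpha_k$. Neither $3\alpha_k$ nor $\alpha_j+3\alpha_k$ is a root, so $\{0,1,2\}$ is a system. All its matrix entries equal $a$, except for
$$a_{20}=(s_k\Lambda)(t)=a-\Lambda_kc=0.$$
Apply Lemma~\ref{string} to the nodes $2$ and $u=0$. It gives a node $3$ of weight $\nu_0+\nu_2$ with $t_3=t_2$, and $\{1,2,3\}$ is a system. Here $a_{13}=2a$ and all other entries equal $a$. This contradicts Lemma~\ref{wk}(ii).
\end{proof}

\begin{prop}\label{special}
{\rm(i)} If $\Lambda_i\ne0$, then $N$ has no primitive vector of type $\alpha_i$.

{\rm(ii)} If $\Lambda_k=2$, then $N$ does not have primitive vectors of both types $0$ and $-\alpha_k$.
\end{prop}
\begin{proof}
(1) Let $x$ be primitive with $[x,v]=e_i$, and let $\Lambda_i=1$. By Lemma~\ref{prim}(ii), $f_ix$ is primitive of type zero, with $t=-h_i$. By Proposition~\ref{zero}, the nonzero labels of $\Lambda$ occur exactly at $\alpha_i$ and its neighbours. A neighbour would give three pairwise joined nodes. So $\ell=1$ and $\dim V=2$, a contradiction.

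(2) Now let $\Lambda_i=2$. Put $\OO:=F[\xi]/(\xi^3)$. Identify the span of $f_i,h_i,e_i$ with $\OO$, endowed with the bracket $uw'-u'w$, so that $f_i\in F1$ and $e_i\in F\xi^2$. The submodule generated by $v$ under this algebra is a copy of the adjoint module, and $x$ maps it to the algebra by multiplication with a nonzero multiple of $\xi^2$. So we obtain a local Lie algebra $\OO\oplus\OO\oplus\OO$ whose minimal algebra $\fa$ is finite-dimensional. In it $[\varphi,u]=\varphi u$ and $[w,\varphi]=w\varphi'$ for $\varphi\in\fa_1$, $u\in\fa_{-1}$, $w\in\fa_0$.

For $u,w\in\fa_{-1}$ and $\varphi,\psi\in\fa_1$ the Jacobi identity gives
$$[\varphi,[u,w]]=2\varphi(uw'-u'w),\qquad[[\varphi,\psi],u]=(\varphi\psi'-\varphi'\psi)u.$$
So we may identify $\fa_{-2}$ and $\fa_2$ with $\OO$ by $[u,w]\mapsto uw'-u'w$ and $[\varphi,\psi]\mapsto\varphi\psi'-\varphi'\psi$. Then $\fa_{-2}$ is the adjoint module, and $w\in\fa_0$ acts on $\omega\in\fa_2$ by $\omega\mapsto(w\omega)'$. For $z\in\fa_{-2}$ one finds successively
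\begin{gather*}
[\varphi,z]=2\varphi z,\qquad[\varphi,[u,z]]=\varphi'uz,\qquad[\omega,u]=\omega u,\qquad[\omega,z]=0,\\
[[\varphi,\omega],u]=2\varphi(\omega u)',\qquad[[\varphi,\omega],[u,z]]=2\varphi\omega uz.
\end{gather*}
Put $x_0:=[1,\xi]+[\xi,1]\in[\fa_1,\fa_2]$ and $y_0:=[1,1]\in[\fa_{-1},\fa_{-2}]$. Put $x_u:=1\in\fa_1$ and $y_u:=\xi\in\fa_{-1}$. The formulas show that
$$[x_0,y_u]=6\xi=0,\qquad[x_u,y_0]=0,\qquad[x_0,y_0]=[x_u,y_u]=\xi\in\fa_0.$$
The element $\xi\in\fa_0$ acts on $x_0$ by $2$ and on $x_u$ by $0$. So $a_{00}=a_{u0}=2$ and $a_{0u}=a_{uu}=0$, contrary to Lemma~\ref{string}. This proves (i).

(3) Let $x$ and $x'$ be primitive with $[x,v]=t\in\ft$ and $[x',v]=f_k$. Put $a:=\Lambda(t)$ and $c:=\alpha_k(t)$. By Proposition~\ref{zero}, $c\ne0$. Lemma~\ref{wk}(i) for the nodes $(x,v,t)$ and $\alpha_k$ gives $a=2c$. Put $v':=e_kv$ and $y:=[v,v']$. Then $[x,v']=-ce_k$ and $[x',v']=h_k$, so
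$$[x,y]=(2c-a)v'=0,\qquad[x',y]=f_kv'-h_kv=4v=v.$$
Hence $([x,x'],y,t)$ is a node, of weight $2\Lambda-\alpha_k$. It forms a system with $\alpha_k$ and is joined to it. Its diagonal entry is $2a-c=0$, while the row of $\alpha_k$ has diagonal entry $2$ and other entry $-2$. This contradicts Lemma~\ref{wk}(i).
\end{proof}

\section{Primitive vectors of nonzero type}

We state the next result in a form which is symmetric in $\g_1$ and $\g_{-1}$.

\begin{prop}\label{nonzero}
Let $N$ be finite and $G$-stable. Let $x$ and $y$ be weight vectors, one in $N$ and one in $V$, such that $x$ is fixed by $R^+$, $y$ is fixed by $R^-$, and $[x,y]=e_\gamma$ with $\gamma>0$. Denote their weights by $\lambda+\gamma$ and $-\lambda$. Suppose $\lambda$ and $\lambda+\gamma$ are restricted and $\lambda+\gamma$ has a nonzero label on every component of $\Pi$. Then, up to a diagram automorphism, one of the following holds:
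\begin{itemize}
\item[(1)] $\gamma$ is the highest root of a component on which all labels of $\lambda$ vanish;
\item[(2)] $\Phi={\rm A}_\ell$, $\ell\ge2$, $\lambda=\omega_1$, and $\gamma$ is the highest root;
\item[(3)] $\Phi={\rm C}_\ell$, $\ell\ge2$, $\lambda=\omega_1$, and $\gamma=\varepsilon_1+\varepsilon_2$;
\item[(4)] $\Phi={\rm A}_2$, $\lambda=\omega_1$, and $\gamma=\alpha_2$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $S\subset\Pi$ be the support of $\gamma$ and $\Phi_S$ the corresponding subsystem. Let $\ft_S$ be the span of the $h_i$, and $\fn_S^-$ the algebra generated by the $f_i$, with $\alpha_i\in S$. All vectors of $U(\fn_S^-)x$ are killed by $e_\beta$ for positive $\beta\notin\Phi_S$.

Each $\alpha_i\in S$ can be reached from $\gamma$ through roots by subtracting simple roots. As the $f_k$ kill $y$, the space $U(\fn_S^-)x$ contains a vector $x_i'$ of weight $\lambda+\alpha_i$ with $[x_i',y]=e_i$. Hence for every $t\in\ft_S$ it contains a vector $x_t$ of weight $\lambda$ with $[x_t,y]=t$. Put $n_\beta:=\langle\lambda,\beta^\vee\rangle$. Lemma~\ref{invol} gives
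\begin{equation}\label{R}
n_\beta\,\beta(t)\in\{0,\lambda(t)\}\qquad\mbox{for all }t\in\ft_S\mbox{ and }\beta\in\Phi\mbox{ with }n_\beta\ge2.
\end{equation}
Since $\lambda+\gamma$ is dominant, $\lambda_j\ne0$ for every $\alpha_j\notin S$ adjacent to $S$.

(b) Suppose $\lambda$ has a nonzero label on $S$. Taking $t=h_\beta$ in \eqref{R} shows that $n_\beta\ne2$ for $\beta\in\Phi_S$. Positive coroots are built up by adding simple coroots one at a time, so $n_\beta\le1$ on $\Phi_S$. Thus $\lambda$ restricts to a minuscule weight of $\Phi_S$; let $\alpha_i\in S$ be the root with $\lambda_i=1$.

Suppose $\beta,\beta'\in\Phi_S$ are strongly orthogonal and $n_\beta=n_{\beta'}=1$. Lemma~\ref{invol} with $w=s_\beta s_{\beta'}$ and $t=h_\beta$ gives $2\in\{0,1\}$, which is false. Such a pair exists for every minuscule weight, except those of the natural modules in types ${\rm A}$ and ${\rm C}$ and their duals. Since $\gamma$ has support $S$ and $\lambda+\gamma$ is restricted, the triple $(\Phi_S,\lambda,\gamma)$ is as in (2) or (3). In particular, $\alpha_i$ has coefficient $1$ in $\gamma$.

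It remains to see that $S=\Pi$. Otherwise $\lambda_j\ne0$ for some $\alpha_j\notin S$. We have $e_ix_i'=0$ by weight, so $e_if_ix_i'=3x_i'=0$. Thus the node $(f_ix_i',y,-h_i)$ forms a system with $\alpha_i$ and $\alpha_j$, and it is joined to $\alpha_i$. If $\alpha_i$ and $\alpha_j$ are adjacent, the three nodes are pairwise joined. If not, Lemma~\ref{double} gives $\lambda_i=3$. Both are impossible.

(c) From now on all labels of $\lambda$ on $S$ vanish. Then $\lambda(\ft_S)=0$. Also $e_ky=0$ for $\alpha_k\in S$, so $\gamma$ is the highest root of $\Phi_S$. If $S$ is a component of $\Pi$, we are in case (1). So let $\alpha_j\notin S$ be adjacent to $\alpha_i\in S$. Put
$$\Delta:=\{\beta>0\mid\beta\notin\Phi_S,\ \ 3\nmid n_\beta,\ \ \beta(\ft_S)\ne0\}.$$
This set contains $\alpha_j$ and is stable under the Weyl group of $\Phi_S$. By \eqref{R}, $n_\beta=1$ on $\Delta$; in particular $\lambda_j=1$. We claim that
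\begin{equation}\label{P}
\mbox{the difference of two distinct elements of $\Delta$ is a root.}
\end{equation}
Indeed, if $\beta-\beta'$ is not a root, choose $t\in\ft_S$ with $\beta(t)\beta'(t)\ne0$. Then $(x_t,y,t)$, $\beta$ and $\beta'$ form a system. The first node has zero diagonal entry and is joined to the other two, contrary to Lemma~\ref{wk}(ii).

Suppose $\lambda_l\ne0$ for some $l\ne j$. Then $\alpha_l(\ft_S)=0$ by \eqref{P}. Lemma~\ref{double}, applied with $t=h_i$, gives $\lambda_l=1$ and $\langle\alpha_l,\alpha_j^\vee\rangle=-2$. But then $\beta=\alpha_l+2\alpha_j$ lies in $\Delta$ and has $n_\beta=2$. Hence $\lambda=\omega_j$, and $\Phi$ is irreducible. If $\alpha_l\notin S$ were adjacent to $\alpha_j$, the roots $s_l\alpha_j$ and $s_i\alpha_j$ would violate \eqref{P}. So $S=\Pi\setminus\{\alpha_j\}$, and $\alpha_j$ is an end of the diagram.

If there are two root lengths and $\alpha_j$ is short, then $\gamma$ is long and $\langle\gamma,\alpha_j^\vee\rangle=-2$. This contradicts the dominance of $\lambda+\gamma$. So $\alpha_j$ is long. Walk along the diagram from $\alpha_j$, and let $\beta\in\Delta$ be the sum of the simple roots passed. At a double bond, leading to $\alpha_u$, we would have $s_u\beta-\beta=2\alpha_u$. At a branch, leading to $\alpha_u$ and $\alpha_{u'}$, we would have $s_u\beta-s_{u'}\beta=\alpha_u-\alpha_{u'}$. Both violate \eqref{P}. Therefore $\Phi={\rm A}_\ell$, and we may take $j=1$.

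(d) If $\ell=2$, we are in case (4). Suppose $\ell\ge3$ and take $t=h_2-h_3$. Then $\alpha_1(t)=-1$ and $\alpha_2(t)=\alpha_3(t)=0$. The space $U(\fn_S^-)x$ lies in a quotient of the Weyl module of highest weight $\gamma$ for $\Phi_S$, whose nonzero weights have multiplicity one. So for $\alpha_k\in S$ its vectors of weight $\lambda+\alpha_k$ are multiples of $x_k'$. Since $[e_kx_t,y]=[e_k,t]=0$ for $k=2,3$, we get $e_2x_t=e_3x_t=0$. Thus $(x_t,y,t),\alpha_1,\alpha_2,\alpha_3$ form a system. Its matrix is indecomposable of size $4$, with symmetric zero pattern and a zero diagonal entry. This contradicts Lemma~\ref{wk}(iii).
\end{proof}

\begin{cor}\label{types}
Let $x$ be a primitive vector of type $\gamma\ne0$ in a finite module, and suppose $\Lambda+\gamma$ is restricted. If $\gamma>0$, then $(\Phi,\Lambda,\gamma)$ is as in case {\rm(2)}, {\rm(3)} or {\rm(4)} of Proposition~{\rm\ref{nonzero}}. If $\gamma<0$, then one of the following holds:
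\begin{itemize}
\item[(i)] $-\gamma$ is the highest root of a component, and $\Lambda$ has the same labels as $-\gamma$ on that component;
\item[(ii)] $\Phi$ is irreducible and, up to a diagram automorphism, $\Lambda+\gamma=\omega_1$ and $(\Phi,\Lambda)$ is $({\rm A}_\ell,2\omega_1+\omega_\ell)$, $({\rm C}_\ell,\omega_1+\omega_2)$ or $({\rm A}_2,2\omega_2)$, where $\ell\ge2$.
\end{itemize}
\end{cor}
\begin{proof}
By Lemma~\ref{prim}(i), $U(\g_0)x$ is $G$-stable. If $\gamma>0$, apply Proposition~\ref{nonzero} to $x$ and $v$. If $\gamma<0$, apply it to $v$ and $x$, using the opposite system of positive roots.
\end{proof}

\section{The first component}

A finite module need not be $T$-stable, so we first replace it by a limit. As usual, $H^0(\mu)$ denotes the induced $G$-module of highest weight $\mu$.

\begin{lemm}\label{limit}
Let $N$ be finite. There is a $B$-stable finite module $\tN$ which has the same $\g'$-composition factors as $N$ and contains every $G$-stable submodule of $N$. If the primitive vectors of $\tN$ span a line, of restricted weight $\mu$, then $\tN$ embeds in $H^0(\mu)$. If in addition $H^0(\mu)$ is irreducible, then $N=\tN\cong H^0(\mu)$.
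\end{lemm}
\begin{proof}
Let $\tN$ be a $B$-fixed point in the closure of the $G$-orbit of $N$ in the Grassmannian. It is a $\g_0$-submodule, and it contains every $G$-stable submodule of $N$. The dimension of $\g(N)_{-k}$ is the rank of the iterated bracket map $V^{\ot k}\to\Hom(N^{\ot(k-1)},V)$, and similarly for $\g(N)_k$. These ranks are constant on the orbit and cannot increase in the limit, so $\tN$ is finite. Irreducible restricted $\g'$-modules are unchanged by twisting with $G$. Hence the characteristic polynomials of elements of $U(\g')$ are constant on the orbit and its closure, and so are the composition factors.

Under the second hypothesis, all weights of $\tN$ are $\le\mu$, and $\mu$ has multiplicity one. As $\tN$ is $B$-stable, the same is true of the $G$-module it generates. Frobenius reciprocity gives a map from that module to $H^0(\mu)$ which is nonzero in weight $\mu$. Its kernel in $\tN$ has no primitive vector, so it is zero. For the last claim, note that by Lemma~\ref{prim}(iii) an irreducible $\g'$-submodule of $N$ lies in $\tN$, and $\dim N=\dim\tN$.
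\end{proof}

For natural modules we need a little more stability. Let $\nu$ be restricted, and suppose that no $G$-composition factor of $\EE$ has highest weight $\nu+3\chi$ with $\chi\ne0$. Let $Q(\nu)$ be the projective cover of $L(\nu)$ among restricted modules for the Lie algebra of the simply connected group. Then $\Hom(Q(\nu),\EE)$ has only the weight zero, for any choice of maximal torus \cite[II.11]{J}. Therefore,
\begin{equation}\label{proj}
\mbox{the image of every homomorphism $Q(\nu)\to\EE$ is $G$-stable.}
\end{equation}
If $G={\rm GL}(V)$ and $\dim V\ge3$, all dominant weights of $\EE$ are restricted. So in this case every submodule of $\EE$ is $G$-stable.

\begin{lemm}\label{gl}
Let $G={\rm GL}(V)$, $n=\dim V$, and let $N$ be finite.
\begin{itemize}
\item[(i)] If $n=2$, then $N\subset W(2)_1$ or $N\subset K(3)_1$.
\item[(ii)] If $n\ge3$ and $S(n)_1\subset N$, then $N\subset W(n)_1$.
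\item[(iii)] If $n=3$, then $\cA\not\subset N$.
\end{itemize}
\end{lemm}
\begin{proof}
Recall that $W(n)_1$ consists of the symmetric bilinear maps. Let $u_1,\dots,u_n$ be a basis of weight vectors of $V$. An element $x\in\EE$ of weight opposite to that of $u_1$ is given by
$$x(u_1,u_k)=\tau_ku_k\quad(k\ge1),\qquad x(u_k,u_1)=b_ku_k\quad(k\ge2),$$
all other values on basis vectors being zero. It is symmetric if and only if $\tau_k=b_k$ for all $k\ge2$.

(1) Let $n=2$. The weight space just described is an eigenspace of $h_1$. It meets $K(3)_1$ in the plane $\tau_1+2\tau_2=b_2$, as one sees by expanding $[x,[u_1,[u_1,u_2]]]=0$. In the space of all bilinear maps, both $W(2)_1$ and $K(3)_1$ have quotient $V^*$. So if (i) fails, $N$ contains an $x$ with $\tau_2\ne b_2$ and $\tau_1+2\tau_2\ne b_2$.

Let $e$ be the matrix unit taking $u_1$ to $u_2$. Then $[e\cdot x,u_1]=(\tau_1-\tau_2-b_2)e\ne0$. Applying the opposite matrix unit to $e\cdot x$, we see that $N$ contains the element with $(\tau_1,\tau_2,b_2)=(1,-1,-1)$. Adding a multiple of it to $x$ preserves both inequalities, so we may assume $b_2=0$. Then $[x,u_2]=0$, $\tau_2\ne0$ and $\tau_1\ne\tau_2$. There is a similar element with $u_1$ and $u_2$ interchanged. The two resulting nodes violate Lemma~\ref{wk}(i).

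(2) Let $n\ge3$ and $S(n)_1\subset N\not\subset W(n)_1$. The projection of $N$ to $\cA$ is a nonzero $G$-module. The composition factors of $\cA$ are $V^*$ and $L(\omega_2+\omega_{n-1})$, and both have the weight considered above. So $N$ contains an $x$ with some $\tau_k-b_k\ne0$. Permuting $u_2,\dots,u_n$ and taking a generic linear combination, we may assume this for all $k\ge2$. The elements of $S(n)_1$ of this weight have arbitrary $\tau_k=b_k$ for $k\ge2$. Subtracting one, we get $b_k=0\ne\tau_k$ for all $k\ge2$. The node of $(x,u_1)$ and its conjugates under the transpositions $(1\,2)$ and $(1\,3)$ form a system of three pairwise joined nodes. This is impossible.

(3) Let $n=3$ and $\cA\subset N$. Define $x_{ij}\in\cA$ by $x_{ij}(u_i,u_j)=u_j$, the values on the other unordered pairs being zero. Then $[x_{ij},u_i]$ is the matrix unit $E_{jj}$, and $[x,[u,u']]=2x(u,u')$ for $x\in\cA$. Hence
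$$0=\big([x_{23},x_{32}],\,[u_2,u_3],\,E_{22}+E_{33}\big),\qquad u=(x_{12},\,u_1,\,E_{22})$$
are nodes, and they form a system. Here $a_{00}=-2$, $a_{u0}=-1$ and $a_{0u}=a_{uu}=0$, contrary to Lemma~\ref{string}.
\end{proof}

\begin{lemm}\label{sp}
Let $G={\rm CSp}(V)$ and $\dim V=2r\ge4$. Suppose a finite module $N$ has $L(\omega_1+\omega_2)$ as a composition factor. Then $N=C$ or $N=C\oplus\OO(2r)_1x_{2r+1}$, where $\OO(2r;\un1)_3\subset C\subset\OO(2r)_3$.
\end{lemm}
\begin{proof}
(1) The only dominant weight of $\EE$ which is not restricted is $3\omega_1$. By \eqref{proj}, $N$ contains a $G$-stable submodule with composition factor $L(\omega_1+\omega_2)$. Its highest weight is $3\omega_1$ or $\omega_1+\omega_2$. By Lemma~\ref{prim}(ii), $N$ contains the primitive vector of weight $\omega_1+\omega_2$. This is the cubic $x_1^2x_2$, which generates $\OO(2r;\un1)_3$.

(2) Let $V=Y\oplus Y'$ be a decomposition into Lagrangian subspaces, and $\fl$ its stabilizer in $\g_0$. Let $z\in\mathfrak{sp}(V)$ act by $1$ on $Y$ and by $-1$ on $Y'$. The corresponding cocharacter has weights $\pm1,\pm3$ on $\EE$. So the component of weight $-1$ is an eigenspace of $z$, and taking this component preserves $N$.

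These components map $Y$ to $\fl$. They give a finite submodule of $\Hom(Y,\mathfrak{gl}(Y))$, which by (1) contains $W(r)_1$. By Lemma~\ref{gl}(i),(ii) it equals $W(r)_1$. This means that $x(u,u')-x(u',u)\in Y'$ for all $x\in N$ and $u,u'\in Y$. The Lagrangian complements $Y'$ of $Y$ have zero intersection, so this difference is zero. As $Y$ is arbitrary, there is $c(x)\in V$ with
$$x(u,u')-x(u',u)=\omega(u,u')\,c(x)\qquad(u,u'\in V),$$
where $\omega$ is the symplectic form.

(3) Suppose $x\in\Hom(V,\mathfrak{csp}(V))$ satisfies this identity, and let $\kappa(u)$ be the conformal factor of $[x,u]$. Pair the identity with a third vector and sum cyclically. This gives $(\omega(c(x),\cdot)-\kappa)\wedge\omega=0$, so $\kappa=\omega(c(x),\cdot)$ because $r\ge2$. Thus the elements with $c(x)=0$ are symmetric with values in $\mathfrak{sp}(V)$, that is, they form $\OO(2r)_3$. The map $c$ is bijective on $\OO(2r)_1x_{2r+1}$. Hence $N\subset K(2r+1)_1$. Finally, $\g'$ acts trivially on $\OO(2r)_3/\OO(2r;\un1)_3$, while $\OO(2r)_1x_{2r+1}$ is irreducible and nontrivial. The result follows.
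\end{proof}

We call a submodule of $\EE$ {\it degenerate} if it is annihilated by some $e_\beta$.

\begin{theo}\label{local}
Let $N\ne(0)$ be finite and not degenerate. Then $\g(N)$ is as in one of the cases {\rm(1)--(5)} of Theorem~{\rm\ref{main}}.
\end{theo}
\begin{proof}
If the local algebra $V\oplus\g_0\oplus N$ lies in $W(n)$ or $K(2r+1)$, then it generates a copy of $\g(N)$ there (in $W(2r)$ if $N$ consists of symmetric maps). So the case $\dim V=1$ is trivial, and the case $\dim V=2$ follows from Lemma~\ref{gl}(i). Let $\dim V\ge3$. Choose $\tN$ as in Lemma~\ref{limit}, and let $\Gamma$ be the set of types of its primitive vectors.

\smallskip
(a) Suppose $\Gamma$ contains a positive root, and take a minimal one, $\gamma$. If $\Lambda+\gamma$ is not restricted, then Lemma~\ref{prim}(ii) and minimality force $\gamma=\alpha_i$ with $\Lambda_i\ne0$. This is excluded by Proposition~\ref{special}(i). So Corollary~\ref{types} applies, and $G$ is ${\rm CSp}(V)$ or ${\rm GL}(V)$. In the first case $L(\omega_1+\omega_2)$ is a composition factor of $N$, and Lemma~\ref{sp} puts us in case (2).

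Let $G={\rm GL}(V)$, so that $N$ is $G$-stable and $N=\tN$. The primitive vector whose type is the highest root generates $S(n)_1$. If it lies in $N$, then $N$ is $S(n)_1$ or $W(n)_1$ by Lemma~\ref{gl}(ii). Otherwise $n=3$ and $\gamma=\alpha_2$, so $\cA_0\subset N$.

For $n=3$ the space of bilinear maps is the direct sum of the irreducible modules $S(3)_1$, $\cA_0$, $P(1:1)$ and $P(1:-1)$. Suppose $P(a:b)\subset N$. The corresponding node has row $(-a-b,\,b,\,0)$, so Proposition~\ref{zero} and Lemma~\ref{wk}(iii) show that $(a:b)$ is $(1:1)$, $(0:1)$ or $(1:-1)$. At most one of these occurs, since two would give all $P(a:b)$. The last one is excluded by Lemma~\ref{gl}(iii). So we are in case (4).

\smallskip
(b) Suppose $\Gamma$ contains $0$ but no positive root. Let $x\in\tN$ be primitive of type zero, and let $A$ be the matrix of $\{0\}\cup\Pi$. By Proposition~\ref{zero} and Lemma~\ref{wk}, $A$ is of finite type or is one of the two Brown matrices of size $3$, up to scaling the row of the node $0$. (For $\ell=1$ we have $\Lambda_1=2$, and Lemma~\ref{wk}(i) gives type ${\rm B}_2$.) This row determines $t$ and hence $x$. So there are only finitely many lines of primitive vectors of type zero in $\tN$, and therefore just one.

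Suppose $\Gamma$ contains a negative root. By Lemma~\ref{prim}(ii) it contains one, $\gamma$, with $\Lambda+\gamma$ restricted. The diagram of $A$ is a tree, so $\Lambda$ has exactly one nonzero label on each component of $\Pi$. In case (ii) of Corollary~\ref{types} this leaves only $({\rm A}_2,2\omega_2)$. In case (i) it leaves only a component of type ${\rm A}_1$: for any other component, $A$ would contain the extended Dynkin diagram, possibly with a heavier bond. In both cases $\gamma=-\alpha_k$ with $\Lambda_k=2$, contrary to Proposition~\ref{special}(ii). Hence $\Gamma=\{0\}$.

Put $M:=U(\g_0)x$. The algebra $\g(M)$ is generated by $\ft$ and the system $\{0\}\cup\Pi$. A nonzero $T$-stable ideal meets the local part, and therefore meets $\ft$. So $\g(M)$ is the contragredient algebra of $A$, up to the choice of its Cartan subalgebra. Thus it is classical or the Brown algebra.

In the classical case, $\dim V$ is the number of roots of degree one. This is the dimension of the irreducible module of highest weight $\Lambda$ in characteristic zero, so $H^0(\Lambda)$ is irreducible. In the Brown case, the node $0$ is the one with zero diagonal entry. Then $V$ is the natural module for ${\rm A}_2$ or ${\rm C}_2$, and again $H^0(\Lambda)$ is irreducible. By Lemma~\ref{limit}, $N=M$, and we are in case (1) or (3).

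\smallskip
(c) Suppose $\Gamma$ consists of negative roots, and let $\gamma\in\Gamma$. By Lemma~\ref{prim}(ii) there is a type with restricted weight in the component of $\gamma$. So the labels of $\Lambda$ on that component are among those listed in Corollary~\ref{types}. For these $\Lambda$, a direct check shows that every dominant weight $\Lambda+\gamma$, with $\gamma$ a negative root of the component, is restricted. Hence Corollary~\ref{types} applies to $\gamma$ itself, and $\Gamma$ has at most one element in each component.

Suppose $\Gamma$ has two elements. They are $-\theta_1$ and $-\theta_2$, where $\theta_1,\theta_2$ are the highest roots of two components. Let $x_i$ be primitive with $[x_i,v]=e_{-\theta_i}$. Then $(x_i,e_{\theta_i}v,h_{\theta_i})$ is a node of weight $\Lambda-\theta_i$. These two nodes form a system with $a_{11}=a_{22}=0$ and $a_{12}=a_{21}=2$, contrary to Lemma~\ref{wk}(i).

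So $\Gamma=\{\gamma\}$, and $\tN$ embeds in $H^0(\Lambda+\gamma)$. In case (i) of Corollary~\ref{types}, $h_\gamma$ annihilates $\tN$. It acts semisimply on $N$ with the same eigenvalues, so it annihilates $N$ too. Then $N$ is degenerate, a contradiction. In case (ii), Lemma~\ref{limit} shows that $N$ is a natural module. Viewed inside $\Hom(N,\g_0)$, the module $V$ is generated by the primitive vector of type (2), (3) or (4) in Proposition~\ref{nonzero}. So it equals $S(n)_1$, $\OO(2r;\un1)_3$ or $\cA_0$, and we are in case (5).
\end{proof}

\section{Classification results}

We now allow factors of type ${\rm G}_2$. Finite and degenerate modules are defined as before. If $N$ is annihilated by $e_\beta$ and $\mathfrak j$ is the ideal of $\g_0$ generated by $e_\beta$, then $V=\mathfrak jV$, and so
\begin{equation}\label{deg}
[N,V]\subset\mathfrak j.
\end{equation}

\begin{prop}\label{g2}
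Suppose $\Phi$ has a component of type ${\rm G}_2$, or a component of type ${\rm A}_2$ on which the two labels of $\Lambda$ are equal. Then every finite module is degenerate.
\end{prop}
\begin{proof}
We use induction on the number of components of type ${\rm G}_2$. If there are none, the claim follows from Theorem~\ref{local}, since no such $\Lambda$ occurs there.

Otherwise write $\g_0=\mathfrak k\oplus\mathfrak m$, with $\mathfrak k$ the Lie algebra of type ${\rm G}_2$. The short root vectors generate an ideal $I$ of $\mathfrak k$, and both $I$ and $\mathfrak k/I$ are isomorphic to $\mathfrak{psl}(3)$. By \cite[Theorem~11.1]{Ste} we have $V=L\ot Z\ot V'$. Here $\mathfrak k$ acts on $L$ and $Z$, the ideal $I$ acts irreducibly on $L$ and trivially on $Z$, and $\mathfrak m$ acts irreducibly on $V'$. The highest weight of $L$ for $\mathfrak{sl}(3)$ has equal labels, and they are nonzero because $V$ is faithful.

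For $0\ne z\in Z$ put $V_z:=L\ot z\ot V'$. The induction hypothesis applies to the action of $I\oplus\mathfrak m$ on $V_z$. If $z$ is a weight vector, it also applies to the action of $\fl:=I+\ft+\mathfrak m$ on $V_z$.

Let $N$ be finite, and suppose its image in $\Hom(V,\mathfrak k/I)$ is nonzero. This image has the form $L^*\ot N'$ with $N'\subset\Hom(Z\ot V',\mathfrak k/I)$ a submodule. The values of $N'$ span $\mathfrak k/I$. The centralizer in $\mathfrak k/I$ of a long coroot $h$ is the image of $\ft\cap\mathfrak k$. So there are an $h$-eigenvector in $N'$ and a weight vector $z\in Z$ such that the former maps $z\ot V'$ onto this centralizer. Hence some $x\in N$ has $[x,V_z]\subset\fl$ but $[x,V_z]\not\subset I\oplus\mathfrak m$.

The elements of $N$ which map $V_z$ into $\fl$ give a finite submodule of $\Hom(V_z,\fl)$. By induction it is degenerate, so by \eqref{deg} its values lie in $I\oplus\mathfrak m$. This is a contradiction.

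Therefore $[N,V]\subset I\oplus\mathfrak m$. By induction, for each $z\in Z$ there is a root vector $e_\beta\in I\oplus\mathfrak m$ with $[e_\beta N,V_z]=(0)$. As $Z$ is not a finite union of proper subspaces, one $\beta$ serves for all $z$. Then $e_\beta N=(0)$.
\end{proof}

It remains to control the components of degree at least two in cases (1) and (5).

\begin{prop}\label{prolong}
Suppose $\g$ satisfies {\rm(a)--(d)}, $\dim V\ge3$, and $\fs:=\widehat\g$ is classical. Then $\g=\fs$.
\end{prop}
\begin{proof}
(1) Let $\Psi$ be the root system of $\fs$, and $\beta_0$ its simple root of degree one. By the proof of Theorem~\ref{local}, $\Psi$ has type ${\rm B}_2$ or rank at least $3$. Write $\mathsf e_\beta,\mathsf f_\beta,\mathsf h_\beta$ for the Chevalley elements attached to a positive root $\beta$.

Consider three linearly independent roots in a subsystem of type ${\rm A}_3$, ${\rm B}_3$ or ${\rm C}_3$. The determinant of their Cartan integers is a power of $2$, so their coroots are linearly independent in $\fs$. The coroots of two nonproportional roots are also independent. Indeed, their determinant is $2$ or $4$ unless they span ${\rm A}_2$, and then they lie in such a subsystem of rank three.

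(2) Suppose $k\ge2$ is minimal with $\g_k\ne\fs_k$. Let $D$ be the space of derivations of degree $k$ from $\bigoplus_{i<0}\g_i$ to $\fs$. It is a module for $T$ and $\g_0$, and by (c) it contains $\g_k$. Choose a weight vector $y\in D\setminus\fs_k$ whose weight $\nu$ is minimal among the weights of $D/\fs_k$. Then $c_\beta:=[\mathsf f_\beta,y]$ lies in $\fs$ for every positive root $\beta$. If $\beta$ is simple and $c_\beta\ne0$, then $\nu-\beta$ is a positive root. We shall modify $y$ by an element of $\fs_k$ so that $c_\beta=0$ for all simple $\beta$. This gives $y=0$, a contradiction.

If $\nu=\beta+\delta$ with positive roots $\beta$ and $\delta$, write $c_\beta=b\,\mathsf e_\delta$ and $c_\delta=b'\mathsf e_\beta$. Then
\begin{equation}\label{coc}
[[\mathsf f_\beta,\mathsf f_\delta],y]=b\,\mathsf h_\delta-b'\mathsf h_\beta.
\end{equation}

(3) Suppose $\nu\notin\Psi$. Then the left side of \eqref{coc} is zero. By (1), $c_\beta=0$ for every simple $\beta$, unless $\nu=2\beta$. In that case $\beta=\beta_0$ and all other simple roots $\beta'$ have $c_{\beta'}=0$. If $c_{\beta_0}\ne0$, then $\mathsf f_{\beta_0}^3y$ is a nonzero multiple of $\mathsf f_{\beta_0}$. The operator $\mathsf f_{\beta_0}^3$ commutes with $\mathsf f_{\beta'}$, because $(\ad\mathsf f_{\beta_0})^3\mathsf f_{\beta'}=0$. So $[\mathsf f_{\beta'},\mathsf f_{\beta_0}]=0$ for all $\beta'$, which is false.

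(4) Suppose $\nu\in\Psi$, and choose a simple root $\beta$ with $\nu-\beta\in\Psi$. Subtracting a multiple of $\mathsf e_\nu$ from $y$, we get $c_\beta=0$. Then \eqref{coc} shows that $c_\nu\in F\mathsf h_\beta$. Let $\beta'\ne\beta$ be simple with $\nu-\beta'\in\Psi$. If $\nu$ lay in the span of $\beta$ and $\beta'$, it would equal $\beta+\beta'$, which has degree at most one. So $\beta,\beta',\nu-\beta'$ are independent, and they span an irreducible subsystem of rank three. By (1) and \eqref{coc} for $\nu=\beta'+(\nu-\beta')$, we get $c_{\beta'}=0$.
\end{proof}

\begin{lemm}\label{rev}
Suppose $\g$ satisfies {\rm(a)--(d)}, $G$ has semisimple rank at least $3$, and $\widehat\g$ is as in case {\rm(5)} of Theorem~{\rm\ref{main}}. Then $\g=\widehat\g$.
\end{lemm}
\begin{proof}
By (c) it suffices to show that $\g_2=(0)$. An element of $\g_2$ gives a linear map $y\colon V\to\g_1$ such that $[y(u),u']=[y(u'),u]$ whenever $[u,u']=0$. These maps form a $G$-module. If it is nonzero, it contains a weight vector $y$ with $y(v)\ne0$. Then
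\begin{equation}\label{comm}
[y(v),u']\in[\g_1,v]\qquad\mbox{for all }u'\in V\mbox{ with }[v,u']=0.
\end{equation}
Here $\g_1$ consists of constant vector fields, and we may assume that $y(v)$ is a partial derivative.

Let $V=S(n)_1$ and $v=x_1^{(2)}\partial_n$. Then $[\g_1,v]=Fx_1\partial_n$. If $y(v)=\partial_a$ with $a\ne n$, take $u'=x_ax_2\partial_n$. If $y(v)=\partial_n$, take $u'=x_1x_n\partial_2$. In both cases $[v,u']=0$ and \eqref{comm} fails.

Let $V=\OO(2r;\un1)_3$ with $r\ge3$. Use symplectic coordinates $p_i,q_i$, with $v=p_1^2p_2$. Then $[\g_1,v]$ is spanned by $p_1^2$ and $p_1p_2$. Let $y(v)=\partial/\partial z$, where $z$ is a coordinate. Take $u'=p_2^2q_1$ if $z=q_1$, and $u'=p_1p_3q_2$ if $z=q_2$. Take $u'=zq_3^2$ if $z=p_3$, and $u'=zp_3^2$ for all other $z$. Again $[v,u']=0$ and \eqref{comm} fails.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{rank3}]
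By (c), $N:=\g_1$ is a submodule of $\EE$. By (c) and (d), $\widehat\g=\g(N)$, so $N$ is finite. By (d) it is nonzero and not degenerate. Proposition~\ref{g2} shows that $G$ has no factor of type ${\rm G}_2$, and Theorem~\ref{local} describes $\widehat\g$.

If $\widehat\g$ is classical and $\dim V\ge3$, then $\g=\widehat\g$ by Proposition~\ref{prolong}. If $\widehat\g$ is as in case (2), then by (b) the negative part of $\g$ is abelian or is the Heisenberg algebra. The algebras $W(n)$ and $K(2r+1)$ are the universal transitive graded algebras with these negative parts \cite{St04,GL}, so $\g$ embeds in one of them. The last assertion of case (5) is Lemma~\ref{rev}. This proves Theorem~\ref{main}.

In cases (3) and (4), and in case (5) with first component $\cA_0$, the group $G$ has semisimple rank two. Theorem~\ref{rank3} follows.
\end{proof}

\begin{rem}
{\rm Theorem~\ref{local} and Proposition~\ref{g2} make no use of (d). They therefore determine the local part of every finite-dimensional graded algebra satisfying (a) and (c) whose first component is nonzero and is annihilated by no root vector of $\g_0$. In particular, they apply directly to the graded algebra of a standard filtration of a simple Lie algebra whenever (a) and this condition on the first component hold, even if its Weisfeiler radical is nonzero.}
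\end{rem}

\end{document}
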